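\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\ve}{\varepsilon}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\Poi}{\mathrm{Poisson}}
\newcommand{\Lap}{\mathrm{Laplace}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}

\title{Root-Max: A Short Proof for Private Identity Testing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Cai, Daskalakis and Kamath on differentially private identity testing. The task is to decide from samples whether an unknown distribution on $n$ symbols equals a known one or is $\alpha$-far from it in total variation, with error probability $\beta$ and under $(\ve,0)$-differential privacy.

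Our statistic is the square root of the larger of two numbers: a centered $\chi^2$-statistic, and the largest of the squares that it sums. One inequality shows that this has low sensitivity on every dataset, and Chebyshev's inequality shows that it separates the hypotheses. The proof needs no filtering step, no reduction to uniformity testing and no division into parameter regimes. It gives the sample bound $O\bigl(\max\{\sqrt n/\alpha^2,\sqrt n/(\alpha\ve)\}\log(1/\beta)\bigr)$, which implies the original one for all parameters.
\end{abstract}

\section{Introduction}\label{sec:intro}

\emph{Identity testing} asks whether data agree with a model. We know a distribution $q$ on $n$ symbols, we receive samples from an unknown distribution $p$, and we must tell $p=q$ from $\dtv(p,q)\ge\alpha$. For constant error probability, the worst-case cost of this task is $\Theta(\sqrt n/\alpha^2)$ samples~\cite{Pan08,VV14,ADK15}.

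When each sample is a person's record, even the one-bit verdict can reveal something about that person. \emph{Differential privacy}~\cite{DMNS06} prevents this by limiting the influence of any one record on the distribution of the verdict. Cai, Daskalakis and Kamath~\cite{CDK17} showed that this protection is cheap. Their main theorem gives, for every $q$, an $(\ve,0)$-differentially private tester with type I and type II errors $\beta_{\rm I}$ and $\beta_{\rm II}$ that uses
\begin{equation}\label{eq:cdk}
\tilde O\left(\max\left\{\frac{\sqrt n}{\alpha^2},\ \frac{\sqrt n}{\alpha^{3/2}\ve},\ \frac{n^{1/3}}{\alpha^{5/3}\ve^{2/3}}\right\}\cdot\log(1/\beta)\right)
\end{equation}
samples, where $\beta=\min\{\beta_{\rm I},\beta_{\rm II}\}$.

Our aim is a proof of this theorem that is hardly longer than the analysis of a non-private $\chi^2$-test. Theorem~\ref{thm:main} shows that
\begin{equation}\label{eq:ours}
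O\left(\max\left\{\frac{\sqrt n}{\alpha^2},\ \frac{\sqrt n}{\alpha\ve}\right\}\cdot\log(1/\beta)\right)
\end{equation}
samples suffice. Since $\alpha\le1$, this implies~\eqref{eq:cdk}, and it has no hidden logarithms. The whole proof is in Section~\ref{sec:main}, and it relies only on the textbook facts in Section~\ref{sec:prelim}. The contribution is the proof: a sharper, optimal bound is known through a longer argument~\cite{ASZ18}.

\paragraph{Approach.}
A centered $\chi^2$-statistic has the form $Z=\sum_i x_i^2-b$. Here $x_i$ is the rescaled deviation of the count of symbol $i$, and $b$ does not depend on the data. Adding a record moves one $x_i$ by a small amount $\delta$, so it moves $Z$ by about $2|x_i|\delta$. The obstacle to privacy is that $|x_i|$ is unbounded.

The tester of~\cite{CDK17} deals with this through a noisy filter, which rejects datasets that have a large deviation. One must then prove tail bounds for all the counts and all the noise variables, and account for the privacy of two interacting stages. We keep their insight that a single large deviation is enough reason to reject, but we build it into the statistic. There are two ingredients:
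\begin{enumerate}
\item A \emph{maximum.} Let $M=\max\{Z,x_1^2,\dots,x_n^2\}$. Under the alternative, $M\ge Z$ is large. Under the null, the variances of the summands of $Z$ add up to the variance of $Z$, so the Chebyshev bound that controls $Z$ also controls all its summands at once.
\item A \emph{square root.} Since $|x_i|\le\sqrt M$, one record can raise $M$ to at most $M+2\sqrt M\delta+\delta^2=(\sqrt M+\delta)^2$. So $\sqrt M$ has sensitivity at most $\delta$ on every dataset.
\end{enumerate}
The test adds Laplace noise to $\sqrt M$ and compares the result with a threshold.

\paragraph{Related Work.}
The closest work is~\cite{CDK17}. Besides the filter, its proof uses two Poisson tail estimates, a conversion from additive to pure privacy, and mean and variance lemmas imported from~\cite{ADK15}. We dispense with the first two and prove the moment bounds directly.

Aliakbarpour, Diakonikolas and Rubinfeld~\cite{ADR18} apply Goldreich's reduction from identity to uniformity testing~\cite{Gol16}. They then privatize either the number of symbols seen once, which works for sample sizes below $n$, or the number of collisions, which again calls for a filter. Acharya, Sun and Zhang~\cite{ASZ18} determined the optimal sample complexity for constant error,
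\[
\Theta\left(\frac{\sqrt n}{\alpha^2}+\frac{\sqrt n}{\alpha\sqrt\ve}+\frac{n^{1/3}}{\alpha^{4/3}\ve^{2/3}}+\frac1{\alpha\ve}\right).
\]
Our bound matches this when $\ve\ge\alpha$ or $n=O(1)$, but not in general. Their statistic, the empirical distance to the uniform distribution, is easy to privatize. The work lies in its correctness, which rests on Goldreich's reduction and on a three-regime estimate of the expectation gap due to Diakonikolas, Gouleakis, Peebles and Price~\cite{DGPP18}. A related absolute-value statistic~\cite{DGKPP21} is used for private two-sample testing by Zhang~\cite{Zha21} and Kim~\cite{Kim26}. Canonne and Sun~\cite{CS22} simplified the proof of its expectation gap, by estimating an integral of characteristic functions in three cases. In our proof the expectation gap is one application of Cauchy--Schwarz.

Several of our ingredients have precedents. The numerator of $Z$ is that of~\cite{VV14,ADK15}, and our variance calculation follows the standard one in~\cite{ADK15}. Denominators of order $q_i+1/n$, which avoid a separate treatment of rare symbols, appear in the truncated $\chi^2$-test of Balakrishnan and Wasserman~\cite{BW19}. Kim and Schrab~\cite{KS23} observed that, in private kernel testing, a plug-in norm is preferable to an unbiased quadratic statistic because of its lower sensitivity. Section~\ref{sec:norm} explains why we need more than a norm. In high-dimensional testing, quadratic statistics have been privatized by filters and Lipschitz extensions~\cite{CKMUZ20,Nar22}; our closed formula takes the place of both. Amplification by majority vote is as in~\cite{CDK17}. To our knowledge, the combination of the maximum and the square root is new.

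\section{Preliminaries}\label{sec:prelim}

Distributions are over $[n]=\{1,\dots,n\}$, and $\dtv(p,q)=\frac12\sum_i|p_i-q_i|$. We identify a dataset with its vector of counts in $\mathbb N^n$. Throughout, $0<\alpha\le1$ and $\ve>0$. The two definitions below agree with those of~\cite{CDK17}.

\begin{definition}
Two datasets are \emph{neighbors} if one arises from the other by adding a record. A randomized algorithm $\mathcal M$ is \emph{$(\ve,0)$-differentially private} if $\Pr[\mathcal M(D)\in S]\le e^{\ve}\Pr[\mathcal M(D')\in S]$ for all neighbors $D,D'$ and all sets $S$ of outputs.
\end{definition}

Replacing a record amounts to a removal and an addition, so halving $\ve$ gives privacy under replacement as well.

\begin{definition}
An \emph{$(\alpha,\beta_{\rm I},\beta_{\rm II})$-identity tester} for $q$ receives independent samples from $p$ and answers ``$p=q$'' or ``$p\ne q$.'' It errs with probability at most $\beta_{\rm I}$ when $p=q$, and with probability at most $\beta_{\rm II}$ when $\dtv(p,q)\ge\alpha$.
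\end{definition}

We assume that $\beta=\min\{\beta_{\rm I},\beta_{\rm II}\}\le1/2$, since otherwise a fair coin is a tester.

A variable $Y\sim\Lap(s)$ has density $e^{-|y|/s}/(2s)$, so $\Pr[|Y|\ge t]=e^{-t/s}$ for $t\ge0$.

\begin{proposition}[Laplace mechanism~\cite{DMNS06}]\label{prop:laplace}
Let $v,v'\in\mathbb R^k$ satisfy $\|v-v'\|_1\le\ve s$, and let $Y$ have $k$ independent $\Lap(s)$ coordinates. Then $\Pr[v+Y\in S]\le e^\ve\Pr[v'+Y\in S]$ for every measurable $S$.
\end{proposition}
\begin{proof}
The ratio of the two densities at $y$ is $e^{(\|y-v'\|_1-\|y-v\|_1)/s}\le e^\ve$.
\end{proof}

Apart from Chebyshev's inequality, we use three standard facts of probability.
\begin{itemize}
\item \emph{Poisson splitting.} If $\Poi(km)$ samples from $p$ are assigned independently and uniformly to $k$ groups, then the $kn$ counts are independent, and the count of symbol $i$ in each group is $\Poi(mp_i)$.
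\item \emph{Poisson moments.} If $N\sim\Poi(\lambda)$ and $W=N-\lambda$, then $\E[W]=0$, $\E[W^2]=\E[W^3]=\lambda$, $\E[W^4]=3\lambda^2+\lambda$ and $\E[2^N]=e^\lambda$.
\item \emph{Hoeffding's inequality.} If $k$ independent events each have probability at most $1/4$, then the probability that at least $k/2$ of them occur is at most $e^{-k/8}$.
\end{itemize}

\section{Roadblocks to Using a Square Root Alone}\label{sec:roadblocks}

This section motivates the maximum and is not used in the proof. Let $q$ be uniform, let $N_i$ be the counts in a sample of size $\Poi(m)$, and put $u_i=N_i-m/n-1/2$. Up to scaling, the centered $\chi^2$-statistic is
\[
U=\sum_i\bigl((N_i-m/n)^2-N_i\bigr)=\|u\|_2^2-(m+n/4).
\]
Its mean is $0$ when $p=q$, and $4m^2\alpha^2/n$ when $p_i=(1\pm2\alpha)/n$. There are two obvious ways to take a square root.

\subsection{The uncentered root has a weak signal}\label{sec:norm}
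The norm $\|u\|_2=\sqrt{U+m+n/4}$ has sensitivity at most $1$. However, as $U$ goes from $0$ to $4m^2\alpha^2/n$, the norm grows by at most $2m^{3/2}\alpha^2/n$. For constant $\alpha$ and $\ve$, this stays below the noise scale $1/\ve$ until $m=\Omega(n^{2/3})$.

\subsection{The centered root has high sensitivity}
Over the same range, $\sqrt{\max\{U,0\}}$ grows by $2m\alpha/\sqrt n$, which is the signal we want. But now the centering can hide a large deviation. Suppose that $n$ divides $m$, and that all counts equal $m/n$ except for one, which equals $m/n+t$. Then $U=t(t-1)-m$. Take the largest integer $t$ with $U\le0$. Two more copies of the exceptional symbol make $U>2\sqrt m$, so the sensitivity is $\Omega(m^{1/4})$. Replacing the $0$ in the maximum by $\|u\|_\infty^2$ removes this defect.

\section{Root-Max: A Private Identity Tester without a Filter}\label{sec:main}

We now prove the bound~\eqref{eq:ours}, and with it the main theorem of~\cite{CDK17}.

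\begin{theorem}\label{thm:main}
For every distribution $q$ over $[n]$, Algorithm~\ref{alg:main} is an $(\ve,0)$-differentially private $(\alpha,\beta_{\rm I},\beta_{\rm II})$-identity tester. It uses at most $2km$ samples, where
\[
m=\left\lceil\frac{100\sqrt n}{\alpha\min\{\alpha,\ve\}}\right\rceil,\qquad
k=\lceil8\ln(2/\beta)\rceil,\qquad
\beta=\min\{\beta_{\rm I},\beta_{\rm II}\}.
\]
\end{theorem}

Define the weights $w_i=m^2\alpha^2(q_i+1/n)$. By the choice of $m$,
\begin{equation}\label{eq:weights}
\sum_iw_i=2m^2\alpha^2,\qquad
\frac1{\sqrt{w_i}}\le\frac{\sqrt n}{m\alpha}\le\frac{\min\{1,\ve\}}{100},\qquad
\frac{mq_i}{w_i}\le\frac1{m\alpha^2}\le\frac1{100\sqrt n}.
\end{equation}
For a dataset $D$ with counts $N_1,\dots,N_n$, let
\begin{equation}\label{eq:stat}
x_i=\frac{N_i-mq_i-1/2}{\sqrt{w_i}},\qquad
Z_i=\frac{(N_i-mq_i)^2-N_i}{w_i}=x_i^2-\frac{mq_i+1/4}{w_i},\qquad
Z=\sum_iZ_i.
\end{equation}
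Our statistic is
\[
T(D)=\sqrt{\max\{Z,x_1^2,\dots,x_n^2\}}.
\]

\begin{algorithm}[h]
\caption{Root-Max}\label{alg:main}
\begin{algorithmic}[1]
\State Draw $K\sim\Poi(km)$, and obtain a dataset of $\min\{K,2km\}$ samples from $p$
\State Assign each record independently to a uniformly random one of $k$ groups $D_1,\dots,D_k$
\State Draw independent $Y_1,\dots,Y_k\sim\Lap(1/100)$
\State Let group $j$ vote ``$p\ne q$'' if $T(D_j)+Y_j>1/2$, and ``$p=q$'' otherwise
\State \Return the majority vote, with ties going to ``$p=q$''
\end{algorithmic}
\end{algorithm}

\noindent\emph{Proof of Theorem~\ref{thm:main}.}
We first reduce correctness to a single vote. By Markov's inequality applied to $2^K$, the cap in line~1 takes effect with probability at most $(e/4)^{km}\le e^{-k/8}\le\beta/2$. Without the cap, the groups are independent, and each has independent counts $N_i\sim\Poi(mp_i)$. If each vote is then wrong with probability at most $1/4$, the majority is wrong with probability at most $e^{-k/8}\le\beta/2$. So it suffices to prove this bound of $1/4$, for which we need the first two moments of $Z_i$.

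\begin{claim}\label{clm:moments}
Let $a_i=m^2(p_i-q_i)^2/w_i$ and $r_i=mp_i/w_i$. Then $\E[Z_i]=a_i$ and $\Var[Z_i]=2r_i^2+4r_ia_i$.
\end{claim}
\begin{proof}
Put $\lambda=mp_i$, $\Delta=m(p_i-q_i)$, $W=N_i-\lambda$ and $V=W^2-W-\lambda$, so that $w_iZ_i=V+2\Delta W+\Delta^2$. The Poisson moments give $\E[V]=\E[VW]=0$ and $\E[V^2]=\E[W^4-2W^3+W^2]-\lambda^2=2\lambda^2$. Hence $w_iZ_i$ has mean $\Delta^2$ and variance $2\lambda^2+4\lambda\Delta^2$.
\end{proof}

\paragraph{Correctness.}
Suppose that $p=q$. Then $a_i=0$, and $r_i\le1/(100\sqrt n)$ by~\eqref{eq:weights}. So $Z$ and all the $Z_i$ have mean zero, and $\Var[Z]=\sum_i\Var[Z_i]\le2\cdot10^{-4}$. By Chebyshev's inequality and a union bound,
\[
\Pr\bigl[\max\{Z,Z_1,\dots,Z_n\}\ge0.1\bigr]\le100\Bigl(\Var[Z]+\sum_i\Var[Z_i]\Bigr)\le0.04.
\]
By~\eqref{eq:weights} and~\eqref{eq:stat}, $x_i^2\le Z_i+0.02$. Thus $T\le\sqrt{0.12}<0.4$, except with probability at most $0.04$.

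Suppose instead that $\dtv(p,q)\ge\alpha$, and let $A=\E[Z]=\sum_ia_i$. By Cauchy--Schwarz and~\eqref{eq:weights},
\[
A\ge\frac{\bigl(\sum_im|p_i-q_i|\bigr)^2}{\sum_iw_i}\ge\frac{4m^2\alpha^2}{2m^2\alpha^2}=2.
\]
Since $p_i\le q_i+|p_i-q_i|$, the bounds~\eqref{eq:weights} also give
\[
r_i\le\frac{mq_i}{w_i}+\sqrt{\frac{a_i}{w_i}}\le\frac1{100}\Bigl(\frac1{\sqrt n}+\sqrt{a_i}\Bigr).
\]
The triangle inequality yields $\|r\|_2\le(1+\sqrt A)/100\le A/50$, and so, by Claim~\ref{clm:moments},
\[
\Var[Z]\le2\|r\|_2^2+4\|r\|_2A\le A^2/12.
\]
Chebyshev's inequality gives $\Pr[Z\le A/4]\le\frac{16}{9}\cdot\frac1{12}<0.15$. Thus $T\ge\sqrt{A/4}>0.6$, except with probability at most $0.15$.

The noise satisfies $\Pr[|Y_j|\ge0.1]=e^{-10}$. In both cases, then, a vote is wrong with probability at most $0.15+e^{-10}<1/4$.

\paragraph{Privacy.}
Let $\delta=\ve/100$. The next claim holds for arbitrary datasets of any size.

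\begin{claim}\label{clm:sensitivity}
If $D$ and $D'$ are neighbors, then $|T(D)-T(D')|\le\delta$.
\end{claim}
\begin{proof}
Let the datasets differ at symbol $i$, and mark the quantities for $D'$ with primes. We have $|x_i'-x_i|=1/\sqrt{w_i}\le\delta$ by~\eqref{eq:weights}, and $|x_i|\le T$ by the definition of $T$. The other coordinates of $x$ do not change. Therefore
\[
Z'-Z=(x_i')^2-x_i^2\le2T\delta+\delta^2.
\]
So no entry of the maximum grows by more than $2T\delta+\delta^2$, and $(T')^2\le(T+\delta)^2$. Exchanging $D$ and $D'$ gives the other direction.
\end{proof}

Now run lines 2--5 on two neighboring datasets. Fix the group of every record of the larger dataset, and use the same assignment for the smaller one. Only one group differs, so by Claim~\ref{clm:sensitivity} the vector $(T(D_1),\dots,T(D_k))$ changes by at most $\ve/100$ in $\ell_1$. The output is a function of this vector plus $(Y_1,\dots,Y_k)$. By Proposition~\ref{prop:laplace} with $s=1/100$, the probability of each output changes by a factor of at most $e^\ve$. Averaging over the assignment proves $(\ve,0)$-differential privacy.\hfill$\square$

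\end{document}
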